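\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\level}{\mathsf{level}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\Merge}{\mathsf{Merge}}

\title{Simple Proofs for Two Distances between Fully-Labelled Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Different methods for inferring the history of a tumor often return different trees on the same set of mutations, and the permutation and rearrangement distances measure their disagreement. Bernardini, Bonizzoni and Gawrychowski [CPM 2020] proved that the permutation distance has the same complexity as sparse bipartite matching, up to polylogarithmic factors. They also approximated the rearrangement distance within a constant factor in linear time.

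We give simpler proofs of both results, with better bounds, by counting the weight that a matching leaves out. For trees on $n$ nodes at permutation distance $d_\pi$, a three-case recursion finds $d_\pi$ in $\cO(n\log n)$ time plus the time for unweighted matching instances with at most $3d_\pi\le 3n$ edges in total. No heavy path decomposition is involved. For the rearrangement distance, one greedy matching gives a $6$-approximation in linear time.
\end{abstract}

\section{Introduction}

A classical phylogeny has labels only on its leaves, because ancestral species are not observed. In the evolution of a tumor~\cite{Nowell}, ancestors can coexist with their descendants, and the natural model is a rooted tree with a label on every node. To compare two such trees, with distinct labels from $[n]=\{1,\ldots,n\}$, Bernardini, Bonizzoni, Della Vedova and Patterson~\cite{BBDP} proposed two operations:
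\begin{itemize}
\item \textbf{link-and-cut}: give a non-root node $v$ a new parent, chosen outside the subtree of $v$. This costs $1$.
\item \textbf{permutation}: rename every node $u$ to $\pi(u)$, where $\pi$ permutes $[n]$. This costs $|\pi|$, the number of labels that $\pi$ moves.
\end{itemize}
For isomorphic trees, the \emph{permutation distance} $d_\pi(T_1,T_2)$ is the cost of a cheapest permutation turning $T_1$ into $T_2$. For trees with the same root, the \emph{rearrangement distance} $d(T_1,T_2)$ is the cost of a cheapest sequence of operations that does so and never renames the root. The first distance was computed in cubic time in~\cite{BBDP}. The second was shown there to be NP-hard, and $4$-approximable if one tree is binary.

The main theorem of Bernardini, Bonizzoni and Gawrychowski~\cite{BBG} is the following. If unweighted bipartite matching on $m$ edges takes time $f(m)$, with $f(m)/m$ nondecreasing, then $d_\pi$ can be found in $\tilde\cO(f(n))$ time. Their proof, the only one we know of, gives $\cO(n\log^2 n+f(n)\log n)$. It decomposes the two trees into heavy paths in a coordinated way and separates three types of subproblems. One type is skipped using lists attached to pairs of heavy paths. Each remaining subproblem is split into two weighted matching instances, which are solved through the decomposition theorem of Kao, Lam, Sung and Ting~\cite{KLST}.

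In Section~\ref{sec:perm} we obtain $\cO(n\log n+f(n))$ with none of these steps. Call the weight outside a maximum weight matching the \emph{loss} of a graph. The dynamic program of~\cite{BBDP} passes matched weight towards the root and never sees unmatched weight again, so its losses sum to at most $n$. Moreover, a weighted instance reduces to one unweighted instance whose size is at most three times the loss. It remains to visit the subproblems quickly, and for this it is enough to halve the range of levels recursively. To keep the equivalence self-contained we also prove the converse reduction, for which we use the construction of~\cite{BBG}.

In Section~\ref{sec:approx} we show that the rearrangement distance is within a factor $3$ of the loss of a single graph. This replaces the four-step approximation algorithm of~\cite{BBG} by a greedy matching.

Several ingredients come from earlier work. The unfolded graph in Lemma~\ref{lem:unfold} and the proof that it preserves the optimum are from~\cite[Section~4.1]{KLST}; what we add is that few of its edges need to be built. The same authors~\cite{KLST2} treated nested matching instances arising from agreement subtrees, by isolating heavy vertices and choosing between weighted matching algorithms. For the intersection graph of two partitions, the loss is the partition distance~\cite{Gusfield}, and Porumbel, Hao and Kuntz~\cite{PHK} already exploited that this assignment problem tends to be easy for close partitions. Halving the range of levels is modelled on the range reduction of Kirkpatrick and Reisch~\cite{KR}. Finally, our analysis of greedy matching rearranges the usual charging argument (see~\cite{Avis}).

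\section{Preliminaries}

Nodes are identified with their labels. The level of a node is its distance from the root, every node counts as its own ancestor, and $T|u$ is the subtree of $T$ rooted at $u$. An isomorphism $\mu$ of rooted trees is a bijection that preserves the parent relation. It \emph{conserves} $x$ if $\mu(x)=x$. When $T_1|u$ and $T_2|v$ are isomorphic, $\gamma(u,v)$ is the largest number of labels conserved by an isomorphism between them. The permutations turning $T_1$ into $T_2$ are exactly the isomorphisms, so
\[ d_\pi(T_1,T_2)=n-\gamma(r_1,r_2), \]
where $r_1$ and $r_2$ are the roots.

For a bipartite graph $G$, let $\nu(G)$ be the largest size of a matching. If $G$ is weighted, let $w(G)$ be its total edge weight, let $\cM(G)$ be the largest weight of a matching, and put
\[ \loss(G)=w(G)-\cM(G). \]
An edge is \emph{isolated} if it shares no endpoint with another edge. We use three textbook facts.
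\begin{itemize}
\item In $\cO(n)$ time, the nodes of two trees can be numbered so that nodes on the same level get equal numbers exactly when their subtrees are isomorphic~\cite{AHU}.
\item After $\cO(n)$ preprocessing, the ancestor of a given node on a given level can be found in constant time~\cite{BF}.
\item (Egerv\'ary's theorem~\cite[Theorem~17.1]{Schrijver}.) If a bipartite graph $G$ has nonnegative integer weights, then its vertices can be given nonnegative integers $y(z)$ that sum to $\cM(G)$ and satisfy $y(u)+y(v)\ge w(u,v)$ on every edge.
\end{itemize}
We also note that $s$ items with keys in $[n]^2$ can be grouped by key in $\cO(s)$ time. Distribute them into buckets by the first coordinate, and then distribute each group by the second. The $n$ buckets are allocated once, and only those in use are visited and emptied.

\section{A Simple Algorithm for the Permutation Distance}
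\label{sec:perm}

Let $T_1$ and $T_2$ be isomorphic. We first express the recurrence of~\cite{BBDP} in terms of classes of labels. We then evaluate it using unweighted matching, and end with the converse reduction.

\subsection{The Recurrence}

The \emph{colour} of a node is the sequence of isomorphism types of the subtrees rooted at its ancestors, read from the root down. Colours receive integer names top-down in $\cO(n\log n)$ time: for each node, look up the pair (colour of its parent, number of its subtree) in a search tree. If $u$ and $v$ have the same colour, then every isomorphism from $T_1|u$ to $T_2|v$ preserves colours.

A label is \emph{good} if it has the same colour, and hence the same level, in both trees. Let $X$ be the set of good labels. An isomorphism from $T_1$ to $T_2$ can conserve only good labels, so $d_\pi=n$ if $X$ is empty. Assume that it is not.

For $x\in X$ and $0\le\ell\le n$ we define a pair $e_\ell(x)$ and a weight $w_\ell(x)$.
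\begin{itemize}
\item If $\ell\le\level(x)$, let $u$ and $v$ be the ancestors of $x$ on level $\ell$ in $T_1$ and $T_2$. They have the same colour. Put $e_\ell(x)=(u,v)$ and $w_\ell(x)=\gamma(u,v)$.
\item If $\ell>\level(x)$, put $e_\ell(x)=(x,x)$ and $w_\ell(x)=1$.
\end{itemize}
Any $e_\ell(x)$ is available in constant time. Grouping $X$ by $e_\ell$ partitions it into \emph{$\ell$-classes}. A label with $\level(x)<\ell$ is alone in its $\ell$-class. It follows that $w_\ell$ is constant on each $\ell$-class, and that each $(\ell+1)$-class lies inside an $\ell$-class. The $n$-classes are singletons of weight $1$. The only $0$-class is $X$, and its weight $\gamma(r_1,r_2)$ is the number we want.

For an $\ell$-class $C$ with $\ell<n$, the bipartite graph $G_\ell(C)$ has one edge for each $(\ell+1)$-class inside $C$. This edge is $e_{\ell+1}(y)$ and has weight $w_{\ell+1}(y)$, where $y$ is any member of that class.

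\begin{lemma}
\label{lem:rec}
If $\ell<n$ and $x$ belongs to the $\ell$-class $C$, then $w_\ell(x)=\cM(G_\ell(C))$.
\end{lemma}

\begin{proof}
If $\ell>\level(x)$, the graph is a single edge of weight $1$. Otherwise let $(u,v)=e_\ell(x)$, so that $C$ consists of the good labels common to $T_1|u$ and $T_2|v$. Let $K$ be the graph joining each child $u'$ of $u$ to each child $v'$ of $v$ of the same colour, with weight $\gamma(u',v')$. An isomorphism from $T_1|u$ to $T_2|v$ amounts to a perfect matching of $K$ together with an isomorphism for each matched pair. Every matching of $K$ extends to a perfect one, since $u$ and $v$ have equally many children of each colour. Thus $\gamma(u,v)$ equals $\cM(K)$, plus $1$ if $u=v$.

Every $y\in C$ with $\level(y)>\ell$ gives an edge $e_{\ell+1}(y)$ of $K$. Every edge $(u',v')$ of positive weight arises in this way: some isomorphism from $T_1|u'$ to $T_2|v'$ conserves a label $y$, and $y$ is good because colours are preserved. Finally, $C$ contains a label on level $\ell$ exactly when $u=v$, and this label adds to $G_\ell(C)$ an isolated edge of weight $1$.
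\end{proof}

In particular, downward induction on $\ell$ shows that all weights $w_\ell(x)$ are positive.

\subsection{Reduction to Unweighted Matching}

We begin by solving one weighted instance at a price governed by its loss.

\begin{lemma}
\label{lem:unfold}
Let $G$ be a bipartite graph with $s$ edges, positive integer weights, $w(G)\le n$, and the vertices of each side named from $[n]$. Then $\cM(G)$ can be found in $\cO(s+\loss(G))$ time plus one computation of $\nu$ on a bipartite graph with at most $\min\{n,3\,\loss(G)\}$ edges.
\end{lemma}

\begin{proof}
Following~\cite{KLST}, unfold $G$ into an unweighted graph $H$ with $w(G)$ edges: replace each edge $(u,v)$ by the $w(u,v)$ disjoint \emph{copies}
\[ (u_i,v_j),\qquad i,j\ge1,\quad i+j=w(u,v)+1. \]
The copies of the edges of a matching form a matching, so $\nu(H)\ge\cM(G)$. For $y$ as in Egerv\'ary's theorem, the vertices $z_i$ with $i\le y(z)$ cover every edge of $H$, since an uncovered copy would have $i+j\ge y(u)+y(v)+2>w(u,v)+1$. There are at most $\cM(G)$ such vertices, so $\nu(H)=\cM(G)$.

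Let $H'$ consist of the non-isolated edges of $H$, and let $m\le n$ be their number. Then
\[ \cM(G)=\nu(H')+w(G)-m. \]
A maximum matching of $H$ omits exactly $\loss(G)$ edges. Each of its non-isolated edges touches an omitted edge, and an omitted edge touches at most two matching edges. Hence $m\le3\,\loss(G)$.

We list $H'$ without building $H$. For an edge $(u,v)$, let $\alpha$ and $\beta$ be the largest weights of the other edges at $u$ and at $v$ respectively, or $0$ if there are none. These are known once we record the two heaviest edges at each vertex, in $\cO(s)$ time. The copy $(u_i,v_j)$ is non-isolated exactly when $i\le\alpha$ or $j\le\beta$. So we output a prefix and a suffix of the copies of each edge, and number their endpoints by grouping. This takes $\cO(s+m)$ time.
\end{proof}

\begin{example}
Let $G$ consist of two adjacent edges of weights $100$ and $2$, so $\loss(G)=2$. Of the $102$ edges of $H$, only $4$ are built. They form two paths of length two, and $\cM(G)=2+102-4=100$.
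\end{example}

The algorithm keeps a variable $w(x)$ for each good label, initially $1$, and calls $\Merge(X,0,n)$. For $i<j$, the procedure $\Merge(S,i,j)$ returns one label of $S$ and discards the others, as follows.
\begin{enumerate}
\item If $|S|=1$, return its element.
\item Otherwise, if $j=i+1$, form the graph $G$ with an edge $e_j(y)$ of weight $w(y)$ for each $y\in S$. Pick any $x\in S$, set $w(x)\gets\cM(G)$ using Lemma~\ref{lem:unfold}, discard the rest of $S$, and return $x$.
\item Otherwise, let $k=\lfloor(i+j)/2\rfloor$ and group $S$ by $e_k$ into $S_1,\ldots,S_t$. Compute $x_h=\Merge(S_h,k,j)$ for $h=1,\ldots,t$, and return $\Merge(\{x_1,\ldots,x_t\},i,k)$.
\end{enumerate}

\begin{theorem}
\label{thm:main}
The permutation distance $d_\pi$ can be computed in $\cO(n\log n)$ time plus computations of $\nu$ on bipartite graphs that have at most $n$ edges each and at most $3d_\pi$ edges in total. Consequently, if $\nu$ can be computed on $m$ edges in time $f(m)$, with $f(m)/m$ nondecreasing, then the total time is $\cO(n\log n+f(n))$, which is $\tilde\cO(f(n))$.
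\end{theorem}

\begin{proof}
\emph{Correctness.} Suppose that $S$ consists of one label from each $j$-class inside some $i$-class $C$, and that $w=w_j$ on $S$. This holds for the first call. We show by induction on $j-i$ that the returned label $x$ has $w(x)=w_i(x)$.

In case 1, $C$ is an $\ell$-class for all $i\le\ell\le j$. Each $G_\ell(C)$ with $i\le\ell<j$ is then a single edge, and Lemma~\ref{lem:rec} gives $w_i(x)=w_j(x)$. In case 2 we have $G=G_i(C)$, and Lemma~\ref{lem:rec} applies directly. In case 3 the groups correspond to the $k$-classes inside $C$, so the first $t$ calls meet the assumption. They return one label from each of these classes, with $w=w_k$, so the last call meets it too. The algorithm therefore ends with one label, of weight $\gamma(r_1,r_2)$.

\emph{Size of the instances.} Consider the total weight of the labels not yet discarded. It starts at $|X|\le n$ and ends at $\gamma(r_1,r_2)$. It changes only in case 2, where it drops by $\loss(G)$. Thus every graph formed has $w(G)\le n$, and
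\[ \sum_G\loss(G)=|X|-\gamma(r_1,r_2)\le d_\pi\le n. \]
By Lemma~\ref{lem:unfold}, the sizes $m_1,m_2,\ldots$ of the nonempty unweighted instances are at most $n$ each and at most $3d_\pi$ in total. Solving them takes time $\sum_q f(m_q)\le\sum_q m_q f(n)/n\le 3f(n)$.

\emph{Remaining time.} The $\cO(\loss(G))$ terms of Lemma~\ref{lem:unfold} sum to $\cO(n)$. Charge each call with $|S|=1$ to its caller. Every other call then does $\cO(|S|)=\cO(|S|-1)$ further work of its own. In case 3 the quantity $|S|-1$ is divided exactly among the recursive calls:
\[ \sum_{h=1}^t(|S_h|-1)+(t-1)=|S|-1. \]
So each depth of the recursion costs $\cO(n)$. As $j-i$ is halved each time, there are $\cO(\log n)$ depths.
\end{proof}

Bipartite matching is now known to take $m^{1+o(1)}$ time~\cite{CKL}, even deterministically~\cite{vdB}. Either Theorem~\ref{thm:main} or the reduction of~\cite{BBG} therefore improves the $n^{4/3+o(1)}$ bound stated there.

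\begin{corollary}
There is an $n^{1+o(1)}$ time algorithm for $d_\pi(T_1,T_2)$.
\end{corollary}

\subsection{Reduction from Unweighted Matching}

The construction below is that of~\cite{BBG}, up to the form of the degree reduction. The matching appears in it as a set of conserved labels.

\begin{theorem}
From a bipartite graph $G$ with $m\ge1$ edges and no isolated vertices, one can compute in $\cO(m)$ time two isomorphic trees on $\cO(m)$ nodes and an integer $c$ such that $\nu(G)=c-d_\pi(T_1,T_2)$.
\end{theorem}

\begin{proof}
Replace a vertex of degree $k\ge4$ by a path on $2k-1$ vertices, and attach its $k$ edges to the $k$ vertices in odd positions, one to each. The graph stays bipartite. Its matching number grows by at least $k-1$, because the path without any one odd vertex has a perfect matching. It also grows by at most $k-1$. Indeed, a matching with $t$ attached edges has at most $\min\{k-1,k-t\}$ path edges, so deleting the path edges and keeping at most one attached edge loses at most $k-1$ edges. Treating all such vertices in turn gives a graph $G'$ of size $\cO(m)$ and maximum degree at most $3$, with $\nu(G')=\nu(G)+q$ for a known $q$. Add isolated vertices to make its sides equally large.

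Both trees have root $r$. Its children are the left vertices of $G'$ in $T_1$, and the right vertices in $T_2$. Give each of them three leaves, labelled by its incident edges and padded with fresh labels. The trees now have equal size, and share only $r$ and the edge labels. Attach every other label as a leaf to the root of the tree that lacks it. The resulting trees are isomorphic and have the same $n=\cO(m)$ labels.

A label attached in the last step is a leaf on level $1$ in exactly one tree, so it is never conserved. If $\mu$ conserves the edge label $(u,v)$, then $\mu(u)=v$, so the conserved edge labels form a matching of $G'$. Conversely, any matching extends to a bijection between the sides, and then to an isomorphism that conserves its edges and $r$. Hence $n-d_\pi=\nu(G')+1$, and we take $c=n-1-q$.
\end{proof}

\section{A Greedy Approximation Algorithm for the Rearrangement Distance}
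\label{sec:approx}

Now let $T_1$ and $T_2$ be arbitrary trees on $[n]$ with the same root $r$. For $u\ne r$, let $a(u)$ and $b(u)$ be the parents of $u$ in $T_1$ and $T_2$. All permutations in this section fix $r$. Define
\[ \cost(\pi)=|\pi|+|\{u\ne r:\pi(a(u))\ne b(\pi(u))\}|. \]
The second term counts the nodes that have the wrong parent after $\pi$ is applied to $T_1$. We start from the normal form of~\cite{BBDP}.

\begin{lemma}
\label{lem:normal}
We have $d(T_1,T_2)=\min_\pi\cost(\pi)$. Given $\pi$, a sequence of cost $\cost(\pi)$ turning $T_1$ into $T_2$ can be found in $\cO(n)$ time.
\end{lemma}

\begin{proof}
In any sequence, the permutations can be moved to the front by renaming the arguments of the link-and-cut operations. They can then be composed into a single $\pi$ at no extra cost. Each link-and-cut changes one parent, so the sequence costs at least $\cost(\pi)$.

Conversely, apply $\pi$ and correct the wrong parents in preorder of $T_2$. When $v$ is reached, the path from the root to $b(v)$ is already as in $T_2$. It avoids $v$, so moving $v$ below $b(v)$ is allowed.
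\end{proof}

Replacing $b(\pi(u))$ by $b(u)$ in $\cost(\pi)$ turns its minimisation into a matching problem. Build a bipartite graph $R$ on two copies of $[n]$ as follows. Put weight $2$ on every pair $(u,u)$, add $1$ to $(a(u),b(u))$ for every $u\ne r$, and add $n$ to $(r,r)$. The edges are the pairs of positive weight, and $(r,r)$ is strictly the heaviest. The weight of $R$ outside the pairs $(u,\pi(u))$ is
\[ \miss(\pi)=2|\pi|+|\{u\ne r:\pi(a(u))\ne b(u)\}|. \]
The sets counted in $\cost(\pi)$ and $\miss(\pi)$ agree on the fixed points of $\pi$, so their sizes differ by at most $|\pi|$. Therefore
\begin{equation}
\label{eq:miss}
\cost(\pi)\le\miss(\pi)\le\cost(\pi)+2|\pi|\le3\,\cost(\pi).
\end{equation}

The \emph{greedy matching} of a graph is obtained by scanning the edges from heaviest to lightest, and taking each edge that touches none taken before.

\begin{lemma}
\label{lem:greedy}
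The greedy matching $M$ of a weighted graph $G$ satisfies $w(G)-w(M)\le2\,\loss(G)$.
\end{lemma}

\begin{proof}
Let $M^*$ be a maximum weight matching. Each edge of $M^*\setminus M$ touches an edge of $M\setminus M^*$ that is at least as heavy, and any edge touches at most two edges of $M^*$. So $w(M^*\setminus M)\le2w(M\setminus M^*)$, which gives $w(M^*)-w(M)\le w(M\setminus M^*)\le\loss(G)$. Now add $w(G)-w(M^*)=\loss(G)$.
\end{proof}

\begin{theorem}
For any two trees on $[n]$ with the same root, a sequence of cost at most $6\,d(T_1,T_2)$ turning $T_1$ into $T_2$ can be found in $\cO(n)$ time.
\end{theorem}

\begin{proof}
The graph $R$ has fewer than $2n$ edges, with integer weights at most $2n+1$. By grouping and counting sort, we build it and find its greedy matching $M$ in $\cO(n)$ time. Extend $M$ arbitrarily to a permutation $\pi$, which fixes $r$ because $(r,r)\in M$. If $\pi^*$ minimises $\cost$, then~\eqref{eq:miss} and Lemma~\ref{lem:greedy} give
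\[ \cost(\pi)\le\miss(\pi)\le w(R)-w(M)\le2\,\loss(R)\le2\,\miss(\pi^*)\le6\,\cost(\pi^*). \]
Lemma~\ref{lem:normal} turns $\pi$ into the required sequence.
\end{proof}

\end{document}
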